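# Every Integer Variable Counts: A Strict Hierarchy of Mixed-Integer Extended Formulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed-integer linear extended formulation (MILEF) with a fixed number of integer variables can be optimized over in polynomial time. Cevallos, Weltge, and Zenklusen showed that it can also be approximated by a polynomial-size linear formulation, to any inverse-polynomial accuracy. This leaves open whether a fixed number of integer variables adds any expressive power to *exact* formulations.

We show that it does, and that each further variable adds more. We construct polytopes $P_\ell$ that have a MILEF of encoding length $\mathrm{poly}(\ell)$ with a single integer variable, but have extension complexity $2^{\Omega(\ell)}$. For every fixed $k$, the product of $k+1$ copies of $P_\ell$ has a compact MILEF with $k+1$ integer variables, whereas every MILEF with $k$ integer variables has size $2^{\Omega(\ell)}$. It follows that the approximation error in the theorem of Cevallos, Weltge, and Zenklusen cannot be removed, and that one general integer variable can do the work of $\Omega(\ell)$ binary ones.

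The proofs rest on a nonnegative rank bound for all large submatrices of a slack matrix, combined with the cutting lemma from discrete geometry.

**Keywords:** extension complexity, mixed-integer hulls, nonnegative rank

## 1 Introduction

Integer variables make a linear model more expressive and harder to solve. If there are only constantly many of them, the second effect is under control: Lenstra's algorithm [17] runs in polynomial time, however many continuous variables are present. It is less clear whether the first effect occurs at all in this regime. Can a compact model with constantly many integer variables describe a polytope that no compact linear program describes? If so, can $k+1$ integer variables describe more than $k$? We answer both questions affirmatively.

We use the terminology of Cevallos, Weltge, and Zenklusen [5]. A *MILEF* of a polytope $P$ with $k$ integer variables consists of a polyhedron $Q$ and affine maps $\pi$ and $\sigma$, the latter into $\mathbb R^k$, such that
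$$P=\operatorname{conv}\big(\pi(Q\cap\sigma^{-1}(\mathbb Z^k))\big).$$
Its *size* is the number of facets of $Q$. For $k=0$ we obtain a linear extended formulation (LEF), and the smallest size of a LEF is the *extension complexity* $\operatorname{xc}(P)$.

A *$\delta$-LEF* of $P$ is a LEF of a set $P'\supseteq P$ with the following property. For every linear function, its range on $P'$ extends beyond its range on $P$ by at most $\delta$ times the length of the latter.

Earlier results suggest that few integer variables achieve little. If the total number of variables is fixed, then the integer hull has polynomially many vertices [7]. With one integer variable and many continuous ones, the mixed-integer hull can have exponentially many facets [13], but this does not exclude a compact LEF. Most importantly, the main theorem of [5] turns every MILEF of size $m$ with $k$ integer variables into a $\delta$-LEF of size
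$$m\,(1+k/\delta)^{O(k)}.\tag{1}$$
Thus no polytope that is hard to approximate can separate constantly many integer variables from none. This covers the matching, cut, and stable set polytopes treated in [5, 14, 20].

### 1.1 Main results and consequences

Our first result is that a single integer variable can give an exponential saving.

**Theorem 1.** *Given $\ell$, one can construct in time $\mathrm{poly}(\ell)$ a system with coefficients in $\{0,\pm1\}$ describing a polytope $Q_\ell\subseteq[0,1]^N$, and a linear function $z\colon Q_\ell\to[0,3^\ell]$ with integer coefficients, such that*
$$P_\ell:=\operatorname{conv}\{\mu\in Q_\ell: z(\mu)\in\mathbb Z\}$$
*satisfies $\operatorname{xc}(P_\ell)\ge2^{\ell/4}$ for all sufficiently large $\ell$.*

Since $N$ is polynomial in $\ell$, the bound is $2^{N^{\Omega(1)}}$ in terms of the dimension. Optimizing over $P_\ell$ is nevertheless easy: solve the linear program over $Q_\ell$, and solve it twice more with $z$ fixed to the two neighboring integers.

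Our main result is that the same saving occurs at every level.

**Theorem 2.** *Fix $k\ge0$ and let $\ell$ be sufficiently large. The Cartesian product $P_\ell^{k+1}$ has a MILEF of encoding length $\mathrm{poly}(\ell)$ with $k+1$ integer variables. Every MILEF of $P_\ell^{k+1}$ with at most $k$ integer variables has size at least $2^{\ell/4}$, even if arbitrary real coefficients are allowed.*

The bounds in [5, 20] determine the necessary number of integer variables up to logarithmic factors. Theorem 2 determines it exactly for these polytopes.

We record two consequences. The first shows that the dependence on $1/\delta$ in (1) cannot be made polylogarithmic, already for $k=1$.

**Corollary 3.** *For some $\delta=2^{-\Theta(\ell\log\ell)}$, every $\delta$-LEF of $P_\ell$ has size $2^{\Omega(\ell)}=(1/\delta)^{\Omega(1/\log\log(1/\delta))}$.*

The second shows that binary expansion can be an optimal way to eliminate a general integer variable, up to a constant factor.

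**Corollary 4.** *Every MILEF of $P_\ell$ of size at most $2^{\ell/8}$ whose integer variables are all binary has $\Omega(\ell)$ of them. There is one of polynomial size with $O(\ell)$ binary variables.*

To the best of our knowledge, no superpolynomial separation of this kind was known for any fixed number of integer variables. Bhardwaj and Narayanan [3] recently studied split closures with a fixed number of integer variables. They give lower bounds in the original space and compact LEFs for special families. The inequalities that make $P_\ell$ hard are split cuts. Black, Hertrich, Kober, and Loho [4] separate LEFs from a different tractable model, the difference of two linear programs.

Our proof borrows from communication and proof complexity. Lemma 9 is a variant of the rectangle decompositions of Göös, Lovett, Meka, Watson, and Zuckerman [12] and of Kothari, Meka, and Raghavendra [16]. The proof of Lemma 8 uses their device of fixing coordinates until the rest is well spread. The growth argument in Section 4.3 adapts the proof by Göös et al. [11] that Sherali–Adams refutations can require large coefficients, which resembles an earlier argument of Beigel [2]. Nonnegative rank under very small shifts was studied by Hrubeš [15].

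### 1.2 Organization of the paper

Section 2 defines $P_\ell$ and the relevant valid inequalities. Section 3 states the key rank bound and derives the results above from it. The rank bound is proved in Section 4, with one lemma deferred to Appendix A. Section 5 discusses upper bounds, and Section 6 lists questions that remain open.

## 2 The polytope: basic properties

Throughout, $\ell$ is sufficiently large and
$$n=\ell^6,\qquad d=\ell^2,\qquad K=n^\ell .$$
Fix a prime $p$ with $2n<p\le4n$. We write $[\,\cdot\,]$ for the indicator of a statement and drop the index from $P_\ell$ and $Q_\ell$.

**Pigeons and holes.** There are $\ell$ *layers*, each with $n$ pigeons and $n$ holes. An additional layer $\ell+1$ has only $\ell$ holes, the *exits* $1,\dots,\ell$. One hole of layer 1 is permanently *reserved*. Let $E$ consist of all other holes and all pigeons of layers $1,\dots,\ell$. Note that $|E|\le p^2$.

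A *configuration* is a vector $\zeta\in\mathbb F_p^E$. Under a fixed encoding, its entries have the following meaning.

- A pigeon of layer $i$ points to a hole of layer $i$ or $i+1$, or is *lost*.
- A hole points to a pigeon of its own layer, or is *reserved*, or is *free*.

Each option is encoded by one field element. Leftover field elements neither point nor reserve.

Suppose that a set of reserved exits is also given. A pigeon is *matched* if it points to a hole of its own layer that points back. It is *promoted* if it points to a reserved hole of the next layer. Otherwise it is *stuck*. Several pigeons may be promoted to the same hole. We call $\zeta$ a *$j$-solution* if no pigeon is stuck when exit $j$ is reserved.

**Rows and columns.** Let $\Gamma=\mathbb F_p^{20}$, and define $g\colon\Gamma\times\Gamma\to\mathbb F_p$ by
$$g(\xi,\xi')=\xi_1+\xi'_1+\sum_{i=2}^{20}\xi_i\xi'_i .$$
For fixed $\xi$, the map $g(\xi,\cdot)$ takes all values equally often. For $x,y\in\Gamma^E$, let $g(x,y)$ be the configuration obtained by applying $g$ coordinatewise. For $v\in\{0,1\}^\ell$ and $\alpha\in\mathbb F_p$, put
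$$\operatorname{val}(v)=\sum_{j=1}^\ell3^{\ell-j}v_j,\qquad \varphi_j(v,\alpha)=\sum_{i<j}v_i\alpha^i\in\mathbb F_p .$$
Thus $\varphi_j$ is a fingerprint of the first $j-1$ bits.

A *row* is a triple $a=(u,\kappa,x)\in\{0,1\}^\ell\times\mathbb F_p^\ell\times\Gamma^E$. A *column* is a pair $b=(v,y)\in\{0,1\}^\ell\times\Gamma^E$. Together they determine the configuration $g(x,y)$, and we declare exit $j$ reserved if $u_j\ne v_j$. Let $T$ be the number of stuck pigeons, and let
$$O=\sum_{j=1}^\ell O_j,\qquad O_j=[u_j<v_j]\cdot[\varphi_j(u,\kappa_j)=\varphi_j(v,\kappa_j)] .$$
The quantity $O$ depends only on $(u,\kappa,v)$. The matrix we study is
$$S(a,b)=\operatorname{val}(u)-\operatorname{val}(v)-1+K\cdot C,\qquad\text{where } C=T+3^\ell O .$$

**The polytope.** The *features* of a column $(v,y)$ are the bits $v_j$, the fingerprints $\varphi_j(v,\alpha)$ for all $j$ and $\alpha$, and the blocks $y_e$ for $e\in E$. There are polynomially many features, each with polynomially many possible values.

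A point $\mu\in Q$ consists of one probability distribution for each set of at most three features, subject to two conditions.

- The distributions have consistent marginals.
- Value combinations that violate $\varphi_1(v,\alpha)=0$ or $\varphi_{j+1}(v,\alpha)=\varphi_j(v,\alpha)+v_j\alpha^j$ have probability zero.

A function $f$ of at most three features has an expectation $\mu[f]$, which is linear in $\mu$. We extend this notation to sums of such functions, and we set $z(\mu)=\mu[\operatorname{val}(v)]$. This defines $Q$, $z$, and $P$ as in Theorem 1. Each column $b$ gives a $0/1$-point $\mu^b\in P$, which is a vertex of $P$.

Fix a row $a$. Each $O_j$ is a function of two features. The indicator that a pigeon $s$ is stuck is
$$[s\text{ points to no hole}]+\sum_h[s\text{ points to }h]\cdot[h\text{ does not accept }s],$$
where a hole of the same layer accepts $s$ by pointing back, and a hole of the next layer accepts $s$ by being reserved. Each summand depends on at most two features. Hence
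$$S_a(\mu):=\operatorname{val}(u)-z(\mu)-1+K\mu[C]$$
is an affine function on $Q$, and $S_a(\mu^b)=S(a,b)$. It is at most $\Lambda-1$, where
$$\Lambda:=3^\ell+K\ell(n+3^\ell)=2^{\Theta(\ell\log\ell)} .$$

**Lemma 5.** *For every row $a$, the inequality $S_a\ge0$ is valid for $P$.*

*Proof.* Let $\mu\in Q$ and $M=\operatorname{val}(u)-z(\mu)$. We first show that
$$M+\mu[C]\ge1/K.\tag{2}$$
Write $D_j=[u_j\neq v_j]$, $N_j=[u_j<v_j]$, and $H_{j,\alpha}=[\varphi_j(u,\alpha)\ne\varphi_j(v,\alpha)]$. The relations
$$H_{1,\alpha}=0,\qquad H_{j+1,\alpha}\le H_{j,\alpha}+D_j,\qquad N_j\le O_j+H_{j,\kappa_j}$$
each involve at most three features, so they hold in expectation. They give $\mu[N_j]\le\mu[O_j]+\sum_{i<j}\mu[D_i]$. Using $u_j-v_j=D_j-2N_j$ and $2\sum_{j>i}3^{\ell-j}=3^{\ell-i}-1$, we obtain
$$M=\sum_j3^{\ell-j}\mu[D_j-2N_j]\ \ge\ \sum_j\mu[D_j]-3^\ell\mu[O].\tag{3}$$

Let $r_i$ and $T_i$ be the expected numbers of reserved holes and stuck pigeons in layer $i$. A reserved hole points to no pigeon, so the expected number of matched pairs in layer $i$ is at most $n-r_i$. The expected number of promoted pigeons is at most $nr_{i+1}$. Each pigeon is matched, promoted, or stuck, and hence $r_i\le T_i+nr_{i+1}$. These comparisons also involve only two features at a time.

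Since $r_1\ge1$ and $r_{\ell+1}=\sum_j\mu[D_j]$, we get $1\le K(\mu[T]+\sum_j\mu[D_j])$. Together with (3), this proves (2).

Now let $z(\mu)\in\mathbb Z$. If $M\ge1$, then $S_a(\mu)\ge0$ because $\mu[C]\ge0$. If $M\le0$, then (2) gives $K\mu[C]\ge1-KM\ge1-M$, and again $S_a(\mu)\ge0$. ∎

## 3 Outline of our techniques

The linear relaxation proves (2), and a single rounding step strengthens it to $S_a\ge0$. We show that linear formulations cannot imitate this step.

Consider entries with $u=v$, where $S=KT-1$. We will see that a small nonnegative factorization of such a block must contain very large terms that do not witness a stuck pigeon. There are exponentially many blocks, so some term has to serve many of them. Combining a row from one block with a column from another then places a very large term on an entry with $C=0$. This is impossible, because such entries are smaller than $3^\ell$.

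To make this precise, we introduce distributions on configurations. For $1\le i\le\ell$ and $t_1,\dots,t_i\in\{0,\dots,n-1\}$, define $\mathcal D(t_1,\dots,t_i)$ by the following independent choices.

1. In each of the layers $2,\dots,i$, reserve one uniformly random hole.
2. In each layer $i'\le i$, choose a uniformly random matching of size $n-1-t_{i'}$ between the pigeons and the unreserved holes. The remaining $t_{i'}$ unreserved holes are free. The remaining $t_{i'}+1$ pigeons point to the reserved hole of the next layer if $i'<i$, and are lost if $i'=i$.
3. In each layer after $i$, choose a uniformly random perfect matching.

Exactly $t_i+1$ pigeons are stuck in such a configuration.

Let $\nu$ be the following distribution on pairs of a row and a column. Choose $u=v$ and $\kappa$ uniformly, draw $\zeta\sim\mathcal D(0)$, and choose $(x,y)$ uniformly subject to $g(x,y)=\zeta$. Under $\nu$, the row is uniformly distributed.

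The *nonnegative rank* of a matrix is the least number of nonnegative rank-one matrices that sum to it. The following is our key technical result.

**Theorem 6.** *Let $A$ be a set of rows and $B$ a set of columns with $\nu(A\times B)\ge1/\ell$. Every nonnegative matrix on $A\times B$ that differs from $S$ by at most $2^{-\ell}$ in each entry has nonnegative rank greater than $2^{\ell/3}$.*

We use it through the following consequence of Farkas' lemma, as in Yannakakis [21]. If some affine functions are nonnegative on a polyhedron described by $m$ inequalities and any number of equations, then the matrix of their values at points of that polyhedron has nonnegative rank at most $m+1$.

*Proof of Theorem 1 and Corollary 3.* Let $\delta=2^{-\ell}/\Lambda$. On $P$, each $S_a$ takes values in $[0,\Lambda]$. Hence $S_a+2^{-\ell}$ is nonnegative on the set described by any $\delta$-LEF of $P$. If that formulation has size $m$, then evaluating at preimages of the points $\mu^b$ shows that the matrix $S+2^{-\ell}$ has nonnegative rank at most $m+1$. Theorem 6 gives $m+1>2^{\ell/3}$. This applies in particular to exact LEFs. ∎

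*Proof of Corollary 4.* A formulation of size $m$ with $k$ binary variables has at most $2^k$ nonempty fibers. Disjunctive programming [1] gives $\operatorname{xc}(P)\le(m+1)2^k$, so Theorem 1 yields $k\ge\ell/8-1$. For the upper bound, expand $z$ in binary. ∎

For Theorem 2 we need two classical results.

- **Doignon's theorem** [8]. If finitely many convex sets in $\mathbb R^k$ have no common integer point, then some subfamily of at most $2^k$ of them has none.
- **The cutting lemma** [6, 18]. For every finite multiset $\mathcal H$ of hyperplanes in $\mathbb R^k$ and every $s\ge1$, one can subdivide $\mathbb R^k$ into $O_k(s^k)$ generalized simplices such that the interior of each meets at most $|\mathcal H|/s$ members of $\mathcal H$. A generalized simplex is a full-dimensional intersection of at most $k+1$ closed halfspaces.

The exponent $k$ in the cutting lemma is what makes $k+1$ factors too many.

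*Proof of Theorem 2.* The upper bound follows by taking the product of $k+1$ formulations. The lower bound for $k=0$ is Theorem 1. So let $k\ge1$, and let $(Q',\sigma,\pi)$ be a MILEF of $P^{k+1}$ of size $m$ with $k$ integer variables.

For $i\in\{0,\dots,k\}$ and a row $a$, let $S_{i,a}$ be the function $S_a$ applied to the $i$th component of $\pi$. For every tuple of columns $\mathbf b=(b_0,\dots,b_k)$, the point $(\mu^{b_0},\dots,\mu^{b_k})$ is a vertex of $P^{k+1}$. It therefore has a preimage $w(\mathbf b)\in Q'$ with $\sigma(w(\mathbf b))\in\mathbb Z^k$. Fix a box that contains all these integer points.

*Step 1: few certificates suffice.* Call an affine function $\lambda\colon\mathbb R^k\to\mathbb R$ a *certificate* for $(i,a)$ if $S_{i,a}(w)\ge0$ for all $w\in Q'$ with $\lambda(\sigma(w))\ge0$.

Every $\omega\in\mathbb Z^k$ satisfies $\lambda(\omega)\ge0$ for some certificate. Indeed, if $\omega\notin\sigma(Q')$, take $\lambda$ with $\lambda(\omega)=0$ and $\lambda<0$ on the polyhedron $\sigma(Q')$. Otherwise $S_{i,a}\ge0$ on $Q'\cap\sigma^{-1}(\omega)$ by Lemma 5. Linear programming duality then gives $\lambda$ with $\lambda(\omega)\ge0$ and $S_{i,a}\ge\lambda\circ\sigma$ on $Q'$.

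Choose such a certificate for each integer point of the box, and apply Doignon's theorem to the box and the sets $\{\lambda<0\}$. We obtain a set $\mathcal L_{i,a}$ of at most $2^k$ certificates such that, at each integer point of the box, one of them is nonnegative.

*Step 2: one factor is not cut.* Apply the cutting lemma to the multiset of zero sets of the nonconstant functions in all the sets $\mathcal L_{i,a}$. Say that $(i,a)$ *crosses* a simplex if one of its hyperplanes meets the interior. For a fixed simplex and fixed $i$, at most a fraction $(k+1)2^k/s$ of the rows cross it.

Draw $(a_0,b_0),\dots,(a_k,b_k)$ independently from $\nu$, and let $\omega=\sigma(w(\mathbf b))$. The rows $a_i$ are independent and uniform. So the probability that some simplex is crossed by all of $(0,a_0),\dots,(k,a_k)$ is at most
$$O_k(s^k)\cdot\left(\frac{(k+1)2^k}{s}\right)^{k+1}.$$
This is at most $1/2$ for a suitable $s$ depending only on $k$.

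The numbers of simplices and of their faces are now bounded in terms of $k$. Hence there are an index $i$, a simplex $\Delta$, and a face $\Phi$ of $\Delta$ (possibly $\Delta$ itself) such that the event
$$\omega\in\operatorname{relint}\Phi\quad\text{and}\quad(i,a_i)\text{ does not cross }\Delta\tag{4}$$
has probability at least some $c_k>0$ depending only on $k$.

*Step 3: a linear formulation for a large submatrix.* Suppose (4) holds, and take $\lambda\in\mathcal L_{i,a_i}$ with $\lambda(\omega)\ge0$. Either $\lambda\ge0$ on $\Delta$, or $\lambda\le0$ on $\Delta$. In the second case $\lambda$ vanishes at $\omega$, and hence on all of $\Phi$. In both cases, $S_{i,a_i}\ge0$ on the polyhedron
$$Q''=Q'\cap\sigma^{-1}(\Phi),$$
which is described by at most $m+k+1$ inequalities.

Fix the pairs $(a_j,b_j)$ with $j\ne i$ so that (4) has conditional probability at least $c_k$. Let $A$ be the set of rows $a$ with $S_{i,a}\ge0$ on $Q''$. Let $B$ be the set of columns $b_i$ with $w(\mathbf b)\in Q''$. Then $\nu(A\times B)\ge c_k\ge1/\ell$, and $S$ has nonnegative rank at most $m+k+2$ on $A\times B$. Theorem 6 gives $m\ge2^{\ell/4}$. ∎

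## 4 The nonnegative rank of large submatrices

For a rectangle $R=X\times Y\subseteq\Gamma^E\times\Gamma^E$, define
$$\operatorname{acc}_R(\zeta)=\Pr[(x,y)\in R\mid g(x,y)=\zeta],$$
where $(x,y)$ is uniform. Put $\eta=2^{1-\ell}$. We derive Theorem 6 from the following statement about a single block.

**Proposition 7.** *There are no rectangles $R_0,R_1,\dots,R_m$ with $m\le2^\ell$ and weights $w_1,\dots,w_m\in[0,\Lambda]$ satisfying all of the following.*

(i) $\mathbb E_{\zeta\sim\mathcal D(0)}\operatorname{acc}_{R_0}(\zeta)\ge\frac1{2\ell}$.

(ii) *For every $\zeta$ in the support of any $\mathcal D(t_1,\dots,t_i)$,*
$$\Big|\big(K(t_i+1)-1\big)\operatorname{acc}_{R_0}(\zeta)-\sum_{\rho=1}^m w_\rho\operatorname{acc}_{R_\rho}(\zeta)\Big|\le\eta .$$

(iii) *If $w_\rho>3^\ell$, then there is an exit $j$ such that $\operatorname{acc}_{R_\rho}$ vanishes on all $j$-solutions.*

### 4.1 Reduction to a single block

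Say that $(u',\kappa')$ *covers* $u$ if $u'\ne u$ and $O(u',\kappa',u)=0$. The next lemma lets us combine rows and columns from different blocks.

**Lemma 8.** *Every set $W\subseteq\{0,1\}^\ell\times\mathbb F_p^\ell$ of density $\beta>2^{1-\ell/2}$ contains elements $(u,\kappa)$ and $(u',\kappa')$ such that $(u',\kappa')$ covers $u$.*

*Proof.* For at least $\beta2^\ell/2$ vectors $u$, the set $W_u=\{\kappa:(u,\kappa)\in W\}$ has density at least $\beta/2$. Fix such a $u$, and let $\kappa$ be uniform in $W_u$. Choose an inclusion-maximal set $J\subseteq\{1,\dots,\ell\}$ for which some value $\tau$ satisfies $\Pr[\kappa_J=\tau]\ge p^{-|J|/2}$.

This probability is at most $(2/\beta)p^{-|J|}$, so $p^{|J|/2}\le2/\beta$. By maximality, conditioned on $\kappa_J=\tau$, each $\kappa_j$ with $j\notin J$ takes each value with probability less than $p^{-1/2}$.

Assign to $u$ the signature $(J,u_J)$. If $s$ is the largest size of $J$ that occurs, then the number of signatures is at most
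$$(2\ell+1)^s\le p^{s/2}\le2/\beta<\beta2^\ell/2 .$$
So two distinct vectors $u,u'$ have the same signature. Let $u'$ be the lexicographically larger one. Draw $\kappa'$ uniformly from $W_{u'}$, conditioned on the value $\tau$ chosen for $u'$.

Consider a position $j$ with $u'_j<u_j$. Then $j\notin J$, and $u,u'$ differ at an earlier position. Thus $\varphi_j(u',\alpha)-\varphi_j(u,\alpha)$ is a nonzero polynomial in $\alpha$ of degree less than $\ell$. It vanishes at $\kappa'_j$ with probability at most $\ell p^{-1/2}$. Since $\ell^2p^{-1/2}<1$, some choice of $\kappa'$ gives $O(u',\kappa',u)=0$. ∎

*Proof of Theorem 6.* Suppose that such a matrix is a sum of $r\le2^{\ell/3}$ nonnegative rank-one matrices. Scale each of them so that its row factor has maximum 1. Its column factor is then at most $\Lambda$.

Round all factors down to multiples of $2^{-L}$, where $L=\lceil\log_2(2\Lambda)\rceil+2\ell$, and expand them in binary. This changes each entry by at most $2^{-\ell}$. It produces $O(rL^2)\le2^{0.4\ell}$ rectangles $A_\rho\times B_\rho\subseteq A\times B$ with weights $w_\rho\le\Lambda$ such that
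$$\Big|S-\sum_\rho w_\rho\mathbf 1_{A_\rho\times B_\rho}\Big|\le\eta\quad\text{on }A\times B.\tag{5}$$
Call $\rho$ *heavy* if $w_\rho>3^\ell$. An entry with $C=0$ is at most $3^\ell/2$, so no heavy rectangle contains such an entry.

Call a row $(u,\kappa,x)$ *bad* if it lies in $A_\rho$ for some heavy $\rho$, but $A_\rho$ contains no row $(u',\kappa',x)$ for which $(u',\kappa')$ covers $u$. Apply Lemma 8 for each fixed $x$ and $\rho$. It shows that the fraction of bad rows is at most
$$2^{0.4\ell}\cdot2^{1-\ell/2}\le\frac1{2\ell}.$$
Rows are uniform under $\nu$. Hence we can fix $(u,\kappa)$ such that
$$X=\{x:(u,\kappa,x)\in A\text{ is not bad}\},\qquad Y=\{y:(u,y)\in B\}$$
define a rectangle $R_0=X\times Y$ that satisfies (i).

Restrict each $A_\rho\times B_\rho$ to this block and to $R_0$, obtaining a rectangle $X_\rho\times Y_\rho$. Within the block we have $S=KT-1$. Averaging (5) over the pairs with $g(x,y)=\zeta$, where pairs outside $R_0$ contribute zero, gives (ii).

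Finally, let $\rho$ be heavy. For each $x\in X_\rho$, choose a row $(u',\kappa',x)\in A_\rho$ such that $(u',\kappa')$ covers $u$, and a position $j(x)$ at which $u'$ and $u$ differ. Split $X_\rho$ into at most $\ell$ parts according to $j(x)$. This preserves (ii) and leaves at most $2^\ell$ rectangles in total.

Suppose $x\in X_\rho$, $y\in Y_\rho$, and $g(x,y)$ is a $j(x)$-solution. Then the row $(u',\kappa',x)$ and the column $(u,y)$ form an entry of $A_\rho\times B_\rho$ with $O=T=0$, which is impossible. So (iii) holds as well, contradicting Proposition 7. ∎

### 4.2 Partial assignments

To prove Proposition 7, we replace rectangles by partial assignments to the variables in $E$. The following lemma is proved in Appendix A.

**Lemma 9.** *For every rectangle $R$ there is a finite decomposition*
$$\operatorname{acc}_R=\sum_\iota c_\iota\,\chi_\iota\,(1+\theta_\iota),$$
*where $c_\iota>0$ and $\chi_\iota$ is the indicator of a partial assignment to a set $I_\iota\subseteq E$, such that:*

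(a) $\sum_\iota c_\iota2^{|I_\iota|}\le1$;

(b) $|\theta_\iota|\le1/10$ *everywhere;*

(c) *$\theta_\iota$ is everywhere within $2^{-d}$ of a sum of functions that each depend on at most $d$ variables.*

We call a partial assignment *dead* if it declares some pigeon lost, and *live* otherwise.

**Lemma 10.** *Let $\chi$ be the indicator of a partial assignment to at most $2d$ variables.*

(a) *The map $t\mapsto\mathbb E_{\mathcal D(t_1,\dots,t_{i-1},t)}\chi$ agrees on $\{0,\dots,n-1\}$ with a polynomial of degree at most $2d$. If $\chi$ is dead, then this polynomial vanishes at $-1$.*

(b) *If $\chi$ is live and $i<\ell$, then $\mathbb E_{\mathcal D(t_1,\dots,t_i,0)}\chi\ge\frac12\,\mathbb E_{\mathcal D(t_1,\dots,t_i)}\chi$.*

(c) *If $\chi$ is live and equals 1 somewhere on the support of $\mathcal D(t_1,\dots,t_i)$, then for every exit $j$ it equals 1 on some $j$-solution.*

*Proof.* (a) Condition on the reserved hole of layer $i$ and on all other layers. Their joint distribution does not depend on $t$. Unless $\chi$ now vanishes for all $t$, it prescribes $e_1$ matched pairs, $e_2$ lost pigeons, and $e_3$ free holes in layer $i$, with $e_1+e_2+e_3\le2d$.

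Generate this layer by ordering the pigeons and the unreserved holes uniformly at random and matching the first $n-1-t$ of each in order. In terms of falling factorials, the prescribed event has probability
$$\frac{(n-1-t)_{e_1}\,(t+1)_{e_2}\,(t)_{e_3}}{(n)_{e_1+e_2}\,(n-1)_{e_1+e_3}} .$$
This is a polynomial in $t$ of degree at most $2d$. Lost pigeons occur only in layer $i$. So if $\chi$ is dead, then $e_2\ge1$ and the polynomial is divisible by $t+1$.

(b) Take a sample from $\mathcal D(t_1,\dots,t_i)$ and choose a uniformly random matched pair in layer $i+1$. Reserve its hole, declare its pigeon lost, and let the lost pigeons of layer $i$ point to that hole. The result has distribution $\mathcal D(t_1,\dots,t_i,0)$.

If $\chi$ was 1, then it fixes none of the previously lost pigeons, because it is live. It therefore remains 1 unless it fixes a member of the chosen pair. This has probability at most $2d/n\le1/2$.

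(c) Repeat the modification from (b) in all later layers, each time choosing a pair that $\chi$ does not fix. Then let the lost pigeons of layer $\ell$ point to exit $j$. The result is a $j$-solution, and no variable fixed by $\chi$ has changed. ∎

We also use the following standard consequence of Markov's inequality for polynomials [9, 19].

**Lemma 11.** *If a polynomial $\psi$ has degree at most $2d+1$ and $\psi(-1)=0$, then*
$$|\psi(0)|\le\frac{20}{\ell^2}\max_{t\in\{0,\dots,n-1\}}|\psi(t)| .$$

*Proof.* Let $D=2d+1$. Let $M_0$ be the maximum on the right, and let $M_1$ be the maximum of $|\psi|$ on the interval $[-1,n-1]$. Markov's inequality gives $|\psi'|\le2D^2M_1/n$ on this interval.

Every point of the interval is within $1/2$ of an integer. So $M_1\le M_0+D^2M_1/n$, and hence $M_1\le2M_0$. It follows that $|\psi(0)|\le4D^2M_0/n\le20M_0/\ell^2$. ∎

### 4.3 Growth from layer to layer

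*Proof of Proposition 7.* Suppose that such rectangles exist, and put $w_0=1$. Apply Lemma 9 to each of $R_0,\dots,R_m$, and call the resulting terms *pieces*. A piece is *large* if $|I_\iota|>d$. Every other piece is called live or dead according to its partial assignment.

The large pieces of one rectangle sum to at most $2^{1-d}$. In the remaining pieces, we may replace $\theta_\iota$ by its approximation from Lemma 9(c), at a total error of at most $2^{-d}$ per rectangle. Each of these pieces then becomes a linear combination of partial assignments to at most $2d$ variables. These are all dead if the piece is dead.

If $w_\rho>3^\ell$, then every live piece of $R_\rho$ vanishes on the supports of all our distributions. Otherwise, by Lemmas 10(c) and 9(b), it would be positive on a $j$-solution for every $j$, contradicting (iii).

The other live pieces are collected in
$$G=\sum_{\rho:\,w_\rho\le3^\ell}w_\rho\sum_{\iota\text{ live in }R_\rho}c_\iota\chi_\iota(1+\theta_\iota),\qquad F=\sum_{\rho:\,w_\rho\le3^\ell}w_\rho\sum_{\iota\text{ live in }R_\rho}c_\iota\chi_\iota ,$$
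where the sums include $\rho=0$. By Lemma 9,
$$0.9F\le G\le1.1F\qquad\text{and}\qquad0\le F\le1+6^\ell.\tag{6}$$
We choose $t_1,t_2,\dots$ so that the quantities
$$f_i:=\mathbb E_{\mathcal D(t_1,\dots,t_{i-1},0)}F$$
grow too quickly for (6).

*Claim 1: $f_1\ge1/(3\ell)$.*

The expected sum of the dead pieces of $R_0$ under $\mathcal D(t)$ lies in $[0,1]$. By Lemma 10(a), it is within $2^{-d}$ of a polynomial in $t$ of degree at most $2d$ that vanishes at $-1$. Lemma 11 bounds its value at $t=0$ by $21/\ell^2$. So (i) gives
$$\mathbb E_{\mathcal D(0)}G\ge\frac1{2\ell}-\frac{21}{\ell^2}-2^{1-d},$$
and the claim follows from (6). ⋄

*Claim 2: If $i<\ell$ and $f_i\ge1/(3\ell)$, then $t_i$ can be chosen so that $f_{i+1}\ge\ell f_i$.*

Write $\mathbb E_t$ for expectation under $\mathcal D(t_1,\dots,t_{i-1},t)$. On the support of this distribution, (ii) says that, up to an error of $\eta$,
$$G=K(t+1)\operatorname{acc}_{R_0}-\sum_{\rho=0}^mw_\rho\cdot(\text{sum of the dead and large pieces of }R_\rho).$$
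On the right, discard all large pieces and approximate all $\theta_\iota$, including those in the decomposition of $\operatorname{acc}_{R_0}$. This adds an error of at most $3(2^\ell+2)\Lambda2^{-d}$. That is at most $\eta$, because $d=\ell^2$ and $\Lambda=2^{O(\ell\log\ell)}$.

By Lemma 10(a), there is therefore a polynomial $\psi$ of degree at most $2d+1$ with
$$\psi(-1)=0\qquad\text{and}\qquad|\mathbb E_tG-\psi(t)|\le2\eta\quad\text{for }t=0,\dots,n-1 .$$
We have $\psi(0)\ge0.9f_i-2\eta\ge f_i/2$. Lemma 11 yields a value $t$ with $|\psi(t)|\ge\ell^2f_i/40$. Since $G\ge0$, we know that $\psi(t)\ge-2\eta$, so $\psi(t)$ is positive. By (6), we get $\mathbb E_tF\ge\ell^2f_i/50$.

Set $t_i=t$. The function $F$ is a nonnegative combination of live partial assignments. Hence Lemma 10(b) gives $f_{i+1}\ge\ell^2f_i/100\ge\ell f_i$. ⋄

The two claims give $f_\ell\ge\ell^{\ell-2}/3>1+6^\ell$, contradicting (6). ∎

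## 5 Upper bounds

Our lower bounds have the right order in the exponent. The function $z$ takes at most $3^\ell$ integer values on $Q$, so disjunctive programming gives $\operatorname{xc}(P_\ell)\le3^\ell\,\mathrm{poly}(\ell)$. The extension complexity of a product is at most the sum of those of its factors. Hence the smallest formulations with at most $k$ integer variables in Theorem 2 have size $2^{\Theta(\ell)}$.

It matters that the compact formulations in Theorems 1 and 2 have short coefficients. Size alone does not limit what a MILEF can describe, because an integer variable can read digits of a long coefficient. This familiar trick gives the following observation. It applies in particular to matroid polytopes, for which [5] lists no polynomial-size formulation.

**Proposition 12.** *Every $0/1$-polytope in $\mathbb R^N$ has a MILEF of size $O(N)$ with $N+1$ integer variables and rational coefficients of possibly exponential length.*

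*Proof.* Let $V$ be the vertex set, let $e(x)=\sum_j2^{j-1}x_j$, and put $L=4^{2^N}$. For binary $x$, the constraints
$$w_0=1,\qquad|w_j-w_{j-1}|\le Lx_j,\qquad|w_j-4^{2^{j-1}}w_{j-1}|\le L(1-x_j)\qquad(1\le j\le N)$$
have a unique solution, and it satisfies $w_N=4^{e(x)}$.

Let $\alpha=\sum_{x'\in\{0,1\}^N\setminus V}2\cdot4^{-e(x')-1}$. The fractional part of $\alpha4^{e(x)}$ is at most $1/6$ if $x\in V$, and lies in $[1/2,2/3]$ otherwise. So the constraint $\omega\le\alpha w_N\le\omega+1/4$ has a solution $\omega\in\mathbb Z$ exactly when $x\in V$. ∎

## 6 Towards combinatorial polytopes

**0/1-polytopes.** The polytopes $P_\ell$ have fractional vertices, and their hardness lies at an exponentially fine scale, as (1) requires. We do not know whether a $0/1$-polytope can have superpolynomial extension complexity together with a compact MILEF that has constantly many integer variables. By Theorem 1, any proof that this is impossible must use the $0/1$ structure.

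**A growing number of integer variables.** We proved Theorem 2 for fixed $k$. It would be interesting to determine how quickly $k$ may grow with the dimension before the loss of one integer variable stops being costly.

**Semidefinite formulations.** Our argument splits a nonnegative factorization into rectangles and does not apply to positive semidefinite factorizations. We leave open whether $P_\ell$ has a compact semidefinite extended formulation.

## Appendix A. Decomposing rectangles: proof of Lemma 9

Let $q=|\Gamma|=p^{20}$, and let $\operatorname{vol}$ denote the uniform probability measure on $\Gamma^E\times\Gamma^E$. We consider pairs $(R,I)$ in which $R=X\times Y$ is a nonempty rectangle and both $x_I$ and $y_I$ are constant on $R$.

Such a pair is *dense* if, for every $J\subseteq E\setminus I$, no value of $x_J$ is taken by more than a fraction $q^{-3|J|/4}$ of $X$, and the same holds for $y_J$ and $Y$. Define the potential
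$$\Psi(R,I)=\sqrt{\operatorname{vol}(R)}\,(2p/q)^{|I|}.$$

**Splitting.** Suppose $(R,I)$ is not dense. By symmetry, assume that the set $X'\subseteq X$ of elements with a certain value on $J\ne\emptyset$ makes up more than a fraction $q^{-3|J|/4}$ of $X$. Split $X'\times Y$ into at most $q^{|J|}$ rectangles according to $y_J$, and pair each with $I\cup J$. Keep the remainder $((X\setminus X')\times Y,I)$ if it is nonempty.

Write $V=\operatorname{vol}(R)$ and $V'=\operatorname{vol}(X'\times Y)$. Then $\sqrt{V'}\le q^{3|J|/8}V'/\sqrt V$. By the Cauchy–Schwarz inequality, the new pairs with index set $I\cup J$ have total potential at most
$$q^{|J|/2}\sqrt{V'}\Big(\frac{2p}q\Big)^{|I|+|J|}\le\big(2pq^{-1/8}\big)^{|J|}\frac{V'}{\sqrt V}\Big(\frac{2p}q\Big)^{|I|}\le\big(\sqrt V-\sqrt{V-V'}\big)\Big(\frac{2p}q\Big)^{|I|}.$$
The last step uses $2pq^{-1/8}\le1/2$. So splitting does not increase the total potential.

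Each new pair has a smaller rectangle or a larger index set, so the process terminates. Starting from $(R,\emptyset)$, we obtain a partition of $R$ into dense pairs $(R_\iota,I_\iota)$ of total potential at most 1. Since $\operatorname{vol}(R_\iota)\le q^{-2|I_\iota|}$, this implies
$$\sum_\iota\operatorname{vol}(R_\iota)(2p)^{|I_\iota|}\le1.\tag{7}$$

**Dense pairs.** Let $\mathrm e(t)=\exp(2\pi\mathrm it/p)$. For $\gamma\in\mathbb F_p\setminus\{0\}$, consider the $q\times q$ matrix with entries $\mathrm e(\gamma\, g(\xi,\xi'))$. It is the tensor product of a rank-one matrix of norm $p$ and a Fourier matrix of norm $p^{19/2}$. Its operator norm is thus $\sqrt{pq}$.

Let $(x,y)$ be uniform in a dense rectangle $R_\iota$, and let $\gamma\in\mathbb F_p^{E\setminus I_\iota}$ have support $J$. The distributions of $x_J$ and $y_J$ are independent, and each has Euclidean norm at most $q^{-3|J|/8}$. Therefore
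$$\big|\mathbb E\,\mathrm e(\langle\gamma,g(x,y)\rangle)\big|\le(pq)^{|J|/2}q^{-3|J|/4}\le p^{-4|J|}.$$
At most $(|E|p)^s\le p^{3s}$ vectors $\gamma$ have support of size $s$. Their Fourier coefficients thus have total absolute value at most $p^{-s}$. By Fourier inversion,
$$\Pr[g(x,y)=\zeta]=p^{-|E\setminus I_\iota|}\,\chi_\iota(\zeta)\,(1+\theta_\iota(\zeta)),$$
where $\chi_\iota$ records the constant value of $g(x,y)$ on $I_\iota$, and $\theta_\iota$ is the sum of the nonconstant Fourier terms.

We have $|\theta_\iota|\le\sum_{s\ge1}p^{-s}\le1/10$. The terms with support larger than $d$ contribute at most $2^{-d}$. This proves (b) and (c).

Finally, every configuration has probability $p^{-|E|}$ under $\operatorname{vol}$. Hence
$$\operatorname{acc}_{R_\iota}=c_\iota\chi_\iota(1+\theta_\iota)\qquad\text{with}\qquad c_\iota=\operatorname{vol}(R_\iota)p^{|I_\iota|}.$$
Summing over $\iota$ gives the decomposition, and (7) gives (a). ∎
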